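\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,textheight=675pt]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
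\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Isometric frame bundles: a short proof and a triality exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of van Limbeek asserts that closed oriented Riemannian $n$-manifolds
with isometric orthonormal frame bundles are isometric when $n\neq 3,4,8$. This
statement needs one correction: triality produces non-isometric $7$-dimensional
lens spaces with isometric frame bundles. We give a short proof that for
$n\neq 3,4$ the only exceptions are spherical space forms related by triality.
The proof uses neither the classification of Killing fields on frame bundles nor
that of manifolds with large isometry groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be an oriented Riemannian $n$-manifold and $\SO(M)$ its bundle of
oriented orthonormal frames. The Levi-Civita connection splits $T\SO(M)$ into a
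horizontal and a vertical part. Give the first the metric of $M$, give the
second the inner product $-\lambda\tr(AB)$ of $\fro(n)$, and declare the two
orthogonal. The result is the \emph{Sasaki-Mok-O'Neill metric}
\cite{ONeill,Mok}. Fixing $\lambda>0$ is the same as fixing the volume $\nu$ of
the fibers. The following question is attributed to Farb in \cite{vL}.

\begin{ques}\label{q:main}
For fixed $\nu$, does the isometry type of $\SO(M)$ determine that of $M$?
\end{ques}

The main theorem of van Limbeek \cite[Theorem A]{vL} states that the answer is
yes for closed connected manifolds of dimension $n\neq3,4,8$. Our aim is a
simple proof of this theorem. As stated, however, it is false for $n=7$, as the
second example below shows.

\begin{ex}\label{ex:sphere}
Let $S^n\subset\bbR^{n+1}$ be the sphere of curvature $\frac1{2\lambda}$. We
identify $\SO(S^n)$ with $\SO(n+1)$ by taking the normalized base point and the
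frame as the columns of a matrix. The Sasaki-Mok-O'Neill metric is then the
bi-invariant metric $-\lambda\tr(AB)$. If $\Gamma\subset\SO(n+1)$ is finite and
acts freely on $S^n$, then $\SO(\Gamma\backslash S^n)=\Gamma\backslash\SO(n+1)$.
\end{ex}

\begin{ex}\label{ex:lens}
For $q\in\bbR^4$, let $t(q)\in\SO(8)$ rotate the four coordinate planes of
$\bbR^8=(\bbR^2)^4$ through the angles $2\pi q_i/22$. Put
\[
 a=t(1,1,1,5),\qquad b=t(-3,-3,-3,1).
\]
All these weights are prime to $22$, so $\langle a\rangle$ and
$\langle b\rangle$ act freely on $S^7$. Let $M=\langle a\rangle\backslash S^7$
and $N=\langle b\rangle\backslash S^7$, with curvature $\frac1{2\lambda}$. Since
$a^{11}=b^{11}=-I$, Example \ref{ex:sphere} gives
\[
 \SO(M)=\langle\bar a\rangle\backslash\PSO(8),\qquad
 \SO(N)=\langle\bar b\rangle\backslash\PSO(8).
\]
The reflection $\tau(q)=q-\frac12(q_1+q_2+q_3+q_4)(1,1,1,1)$ permutes the roots
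$\pm e_i\pm e_j$ of $\fro(8)$. It therefore extends to an automorphism of
$\fro(8)$, and so induces an automorphism of $\PSO(8)$. This automorphism
preserves the Killing form, so it is an isometry. It sends $\bar a$ to $\bar b$,
because $\tau(1,1,1,5)=(-3,-3,-3,1)$. Hence $\SO(M)$ and $\SO(N)$ are isometric.

If $M$ and $N$ were isometric, $b$ would be conjugate in $\Or(8)$ to some $a^k$.
Comparing eigenvalues of multiplicity three and one gives $k\equiv\pm3$ and
$5k\equiv\pm1\pmod{22}$. But $15\not\equiv\pm1\pmod{22}$, so $M$ and $N$ are not
isometric.
\end{ex}

The step that fails in \cite[Section 5]{vL} is the assertion that $\Spin(n+1)$
has only one central element of order two. The group $\Spin(8)$ has three, and
triality permutes them. We prove that there are no other exceptions.

\begin{thmA}\label{thm:main}
Let $M$ and $N$ be closed oriented connected Riemannian $n$-manifolds,
$n\neq3,4$, and give $\SO(M)$ and $\SO(N)$ the Sasaki-Mok-O'Neill metrics with
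the same fiber volume. Then $\SO(M)$ and $\SO(N)$ are isometric if and only if
\begin{enumerate}
\item $M$ and $N$ are isometric, or
\item $n=7$, $M=\Gamma_M\backslash S^7$ and $N=\Gamma_N\backslash S^7$ have
constant curvature $\frac1{2\lambda}$, and an automorphism of $\Spin(8)$ carries
the preimage of $\Gamma_M\subset\SO(8)$ onto that of $\Gamma_N$.
\end{enumerate}
\end{thmA}

Thus we obtain the theorem of \cite{vL} in every case in which it is true, and
also in dimension $8$. We do not treat dimensions $3$ and $4$.

\subsection*{Outline of proof}
We start as in \cite{vL}: the manifold $X=\SO(M)=\SO(N)$ carries two isometric
actions of $\SO(n)$, and we compare them. The proof in \cite{vL} goes on to use
Takagi-Yawata's computation of the Killing fields of $X$ \cite{TY1,TY2} and
Kobayashi-Nagano's classification of $n$-manifolds with an isometry group of
dimension $\frac12n(n-1)$ \cite{KobNag}. It treats the resulting families one at
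a time, and it needs separate arguments for flat manifolds and for surfaces. We
use neither classification, and flat manifolds and surfaces are covered by the
general argument.

First, one application of Bochner's formula shows that the Lie algebra of each
action is an ideal in the algebra of Killing fields, unless $M$ and $N$ have
constant curvature $\frac1{2\lambda}$. For $n\neq2,3,4,8$ this fact is contained
in the work of Takagi-Yawata. So the two actions have the same orbits or
commute. If they commute, a dimension count shows that $\SO(n)\times\SO(n)$ is
transitive on $X$ or has an orbit of codimension one. In either case we
construct an isometry $M\to N$ by exchanging the two factors, without finding
out what $M$ and $N$ are. Finally, in constant curvature $\frac1{2\lambda}$ we
lift the isometry to $\Spin(n+1)$, again as in \cite{vL}, and read off the
answer.

\subsection*{Outline of the paper}
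Section \ref{sec:prelim} lists the standard facts that we use. The Bochner
argument is in Section \ref{sec:killing}, the comparison of the two actions in
Section \ref{sec:compare}, and the constant curvature case in Section
\ref{sec:const}.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ and $N$ are closed, oriented and connected. If $n=1$ then
$\SO(M)=M$, so we assume that $n=2$ or $n\geq5$. We put $d=\frac12n(n-1)$.
Multiplying $\lambda$ and the metrics of $M$ and $N$ by one constant, we may
also assume that $\lambda=\frac12$. The exceptional curvature is then $1$.

\subsection{The metric and its curvature}
Let $\pi:X=\SO(M)\to M$ be the projection. Let $\theta$ be the $\bbR^n$-valued
canonical form, which gives the coordinates of $\pi_*v$ in the frame at which
$v$ is based, and let $\omega$ be the $\fro(n)$-valued connection form. The
metric of $X$ is $|\theta|^2+|\omega|^2$, and we write $\cV=\ker\theta$ and
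$\cH=\ker\omega$. With $\xi\wedge\eta=\xi\eta^T-\eta\xi^T$, the matrices
$e_i\wedge e_j$ for $i<j$ form an orthonormal basis $E_1,\dots,E_d$ of
$\fro(n)$.

The principal action of $\SO(n)$ is isometric. We write $A^*$ for the Killing
field generated by $A\in\fro(n)$, and $\frg\cong\fro(n)$ for the algebra of
these fields. The map $\pi$ is a Riemannian submersion with totally geodesic
fibers \cite{ONeill,Mok}. An isometry $M\to N$ induces an isometry
$\SO(M)\to\SO(N)$; if it reverses orientation, we also change the sign of the
first vector of each frame. In particular a Killing field $Y$ on $M$ has a
\emph{complete lift} $Y^C$. This is an $\SO(n)$-invariant Killing field on $X$
whose flow preserves $\theta$, and $\omega(Y^C)$ is the matrix of $\nabla Y$.

At each frame, the curvature operator of $M$ is a symmetric endomorphism $R$ of
$\fro(n)$. Constant curvature $1$ means $R=I$.

\begin{lem}
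Let $A\in\fro(n)$, and let $u,v\in\cH_x$ have $\theta(u)=\xi$ and
$\theta(v)=\eta$. Then $\nabla_uA^*$ is horizontal, and
\begin{align}
 \langle\nabla_uA^*,v\rangle&=\tfrac12\langle RA,\xi\wedge\eta\rangle,
   \label{eq:nabla}\\
 \Ric(A^*,A^*)&\geq\tfrac{n-2}2|A|^2,\label{eq:ricv}\\
 \Ric(u,u)&=\tfrac{n-1}2|\xi|^2-\tfrac12\textstyle\sum_j|(R-I)(\xi\wedge e_j)|^2.
   \label{eq:rich}
\end{align}
\end{lem}

\begin{proof}
The skew-symmetric map $\nabla A^*$ preserves $\cV$, since the fibers are
totally geodesic, so it preserves $\cH$. For horizontal fields we have
$\omega(\nabla_uv)=\frac12\omega([u,v])=-\frac12R(\xi\wedge\eta)$, which gives
\eqref{eq:nabla}. O'Neill's formulas \cite[9.36]{Besse} say that
$\Ric(A^*,A^*)$ is the Ricci curvature $\frac{n-2}2|A|^2$ of the fiber plus a
sum of squares, and that
\[
 \Ric(u,u)=\sum_j\Bigl(\langle R(\xi\wedge e_j),\xi\wedge e_j\rangle
   -\tfrac12|R(\xi\wedge e_j)|^2\Bigr).
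\]
Complete the square and use $\sum_j|\xi\wedge e_j|^2=(n-1)|\xi|^2$ to get
\eqref{eq:rich}.
\end{proof}

\subsection{Killing fields}
Let $i(X)$ be the Lie algebra of Killing fields on $X$, and let
$(\cdot,\cdot)$ and $\|\cdot\|$ be its $L^2$ inner product and norm. Isometries
preserve this inner product, so every $\ad_Y$ is skew-symmetric. For
$Y,Z\in i(X)$, the skew-symmetry of $\nabla Y$ and $\nabla Z$ gives
\begin{equation}\label{eq:grad}
 \grad\langle Y,Z\rangle=-\nabla_YZ-\nabla_ZY.
\end{equation}
If $Y$ and $Z$ commute, the right side is $-2\nabla_YZ$. We also use Bochner's
formula $\int_X|\nabla Y|^2=\int_X\Ric(Y,Y)$ for $Y\in i(X)$
\cite[Chapter II]{Kob}.

\subsection{Compact Lie groups}
We need three textbook facts. For (a) see \cite[Section 8.8]{Wolf} and
\cite{OT}, and for (b) and (c) see \cite[Chapters V and VII]{Knapp}.
\begin{enumerate}[(a)]
\item Let $G$ be a compact connected group with simple Lie algebra and a
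bi-invariant metric. Every Killing field on $G$ is the sum of a left-invariant
and a right-invariant field. If $G$ is simply connected, every isometry of $G$
has the form $x\mapsto a\,\phi(x)^{\pm1}$, with $a\in G$ and $\phi$ an
automorphism.
\item For $m\geq3$ and $m\neq8$, every automorphism of $\fro(m)$ is conjugation
by an element of $\Or(m)$.
\item The Casimir operator $-\sum_iE_i^2$ acts on the irreducible representation
of $\SO(n)$ with highest weight $(m_1,m_2,\dots)$ as the scalar
$\sum_jm_j(m_j+n-2j)$. The $m_j$ are integers, so on a nontrivial irreducible
real representation this scalar is at least $n-1$, with equality only for
$\bbR^n$.
\end{enumerate}

\section{The vertical Killing fields form an ideal}\label{sec:killing}

\begin{prop}\label{prop:ideal}
If $M$ does not have constant curvature $1$, then $\frg$ is an ideal of $i(X)$.
\end{prop}

\begin{proof}
The group $\SO(n)$ acts orthogonally on $i(X)=\frg\oplus\frg^\perp$. If $\frg$
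is not an ideal, then $\frg^\perp$ contains a nontrivial irreducible submodule
$U$. We will show that $R=I$.

\begin{claim}
The fields in $U$ are horizontal.
\end{claim}

\begin{proof}
A fiber $F$ is totally geodesic, so the component of a Killing field tangent to
$F$ is a Killing field of $F$. This gives an equivariant map $U\to i(F)$. (The
same restriction is used in \cite{Bazdar} for general connection metrics.) If
$n=2$, then $i(F)$ is a trivial module and the map is zero. If $n\geq5$, then by
(a) $i(F)$ is the sum of $\frg|_F$ and a trivial module, so the map is zero
unless $U\cong\fro(n)$.

In this remaining case, let $A\mapsto Y_A$ be an equivariant isomorphism
$\fro(n)\to U$. Then $[A^*,Y_A]=0$. By Schur's lemma, the vertical part of $Y_A$
is $fA^*$ for a function $f$ that does not depend on $A$. Let $x\in X$. Since
$d>n$, there is a unit $A$ for which $Y_A$ is vertical at $x$. By
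\eqref{eq:grad}, at $x$ we have
\[
 \grad f=\grad\langle Y_A,A^*\rangle=-2\nabla_{Y_A}A^*=-2f\,\nabla_{A^*}A^*=0,
\]
the last equality because $A^*$ has constant length. So $f$ is constant, and it
is zero because $U\perp\frg$.
\end{proof}

Let $Y\in U$ and $A\in\fro(n)$. Since $\langle Y,A^*\rangle=0$, Equation
\eqref{eq:grad} gives
\begin{equation}\label{eq:bracket}
 [A^*,Y]=2\nabla_{A^*}Y=-2\nabla_YA^*.
\end{equation}
Thus $\nabla Y$ maps $\cV$ into $\cH$. As $\nabla Y$ is skew-symmetric, it
follows that
\[
 |\nabla Y|^2\geq2\sum_i|\nabla_{E_i^*}Y|^2=\tfrac12\sum_i|[E_i^*,Y]|^2.
\]
Let $c$ be the Casimir eigenvalue of $U$, so that
$\sum_i\|[E_i^*,Y]\|^2=c\|Y\|^2$. Bochner's formula and \eqref{eq:rich} now give
\[
 \frac c2\|Y\|^2\leq\int_X\Ric(Y,Y)
 =\frac{n-1}2\|Y\|^2-\frac12\int_X\sum_j|(R-I)(\theta(Y)\wedge e_j)|^2.
\]
By (c) we conclude that $U\cong\bbR^n$, and that $(R-I)(\theta(Y)\wedge e_j)=0$
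everywhere, for all $Y\in U$ and all $j$.

By \eqref{eq:bracket}, the kernel of the evaluation map $U\to\cH_x$ is a
submodule, so this map is zero or bijective. A nonzero Killing field vanishes on
no open set, so the map is bijective for a dense set of $x$. Hence $R=I$.
\end{proof}

\section{Comparing the fibers of $\SO(M)\to M$ and $\SO(N)\to N$}
\label{sec:compare}

In this section we prove Theorem \ref{thm:main} away from the exceptional
curvature.

\begin{thm}\label{thm:generic}
Suppose that neither $M$ nor $N$ has constant curvature $1$. If $\SO(M)$ and
$\SO(N)$ are isometric, then so are $M$ and $N$.
\end{thm}

Identify both frame bundles with one Riemannian manifold $X$. We mark the
objects of Section \ref{sec:prelim} with $M$ or $N$, and we write $A^M$ and
$A^N$ for the two versions of $A^*$. If $\cV^M=\cV^N$, then the Riemannian
submersions $\pi_M$ and $\pi_N$ have the same fibers, and
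$\pi_N\circ\pi_M^{-1}$ is an isometry $M\to N$. So we assume that
$\cV^M\neq\cV^N$.

By Proposition \ref{prop:ideal}, $\frg_M$ and $\frg_N$ are ideals. They are
distinct, and they are simple or one-dimensional, so
$[\frg_M,\frg_N]\subset\frg_M\cap\frg_N=0$. Hence the two principal actions
commute. We obtain an isometric left action of $K=\SO(n)\times\SO(n)$ on $X$, in
which $(a,b)$ acts by $a^{-1}$ on frames of $M$ and by $b^{-1}$ on frames of
$N$. The second factor descends to an isometric action on $M$, and the first to
one on $N$. Our first step is to show that each factor acts on $X$ by
derivatives of these isometries.

\begin{lem}\label{lem:theta}
For $(a,b)\in K$ we have $(a,b)^*\theta_M=a\,\theta_M$ and
$(a,b)^*\theta_N=b\,\theta_N$.
\end{lem}

\begin{proof}
The identity $(a,1)^*\theta_M=a\,\theta_M$ holds on every frame bundle. By
symmetry it is therefore enough to show that each field $B=E_i^N$ is the
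complete lift of its projection $Y$ to $M$. The projection $\frg_N\to i(M)$ is a
homomorphism, and it is nonzero because $\cV^M\neq\cV^N$. So it is injective,
and $Y\neq0$.

For the rest of this proof, all frame bundle notions refer to $M$. Let $\frp$ be
the Lie algebra of vertical $\SO(n)$-invariant Killing fields on $X$. For
$Z\in\frp$, the function $\omega(Z)$ is the matrix of a skew-symmetric
endomorphism field $\varphi$ on $M$. The vector
$\grad\langle Z,A^M\rangle=-2\nabla_ZA^M$ is vertical for every $A$, so
$\omega(Z)$ is constant along horizontal curves. In other words $\varphi$ is
parallel (compare \cite{TY1}). Thus $|Z|$ is constant, and
\[
 \langle Y^C,Z\rangle=-\tfrac12\tr(\varphi\circ\nabla Y)
 =-\tfrac12\diver(\varphi Y).
\]
Integrating, we find $Y^C\perp\frp$. Moreover $[Y^C,\frp]\subset\frp$, and
$([Y^C,Z],Z')=(Y^C,[Z,Z'])=0$ for $Z,Z'\in\frp$. So $Y^C$ commutes with $\frp$.

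Now take $Z=B-Y^C\in\frp$. The flow of $B$ is $2\pi$-periodic, hence so are the
flows of $Y$, $Y^C$ and $Z$. The flow of $Z$ acts on frames by $\exp(t\varphi)$,
so the eigenvalues of $\varphi$ are integer multiples of $\sqrt{-1}$. Therefore
$Z=0$ or $|Z|\geq1$. But $B$ has unit length, so
\[
 \vol(X)=\|B\|^2=\|Y^C\|^2+\|Z\|^2>|Z|^2\vol(X).
\]
Hence $Z=0$.
\end{proof}

Let $x\in X$ have stabilizer $L\subset K$, and let $\rho_M,\rho_N:L\to\SO(n)$ be
the two projections. They are injective, because each factor of $K$ acts freely.
By Lemma \ref{lem:theta}, $L$ acts on $\cH^M_x$ by $\rho_M$ and on $\cH^N_x$ by
$\rho_N$. Write
\[
 \dim Kx=\dim(\cV^M_x+\cV^N_x)=d+k.
\]
Then $\dim L=d-k$, so $\rho_M(L)$ and $\rho_N(L)$ have codimension $k$ in
$\SO(n)$. On the other hand, $\rho_M(L)$ preserves the $k$-dimensional subspace
$\theta_M(\cV^N_x)$ of $\bbR^n$, whose stabilizer in $\SO(n)$ has codimension
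$k(n-k)$. Hence $k\geq k(n-k)$, that is,
\[
 k\in\{0,\ n-1,\ n\}.
\]
Since $\cV^M\neq\cV^N$, we have $k\neq0$ at some point. This leaves two cases.

\subsection*{Case 1 ($k=n$ at some point $x$)}
The orbit $Kx$ is open and closed, so $K$ is transitive on $X$. Since $k\leq d$,
we have $n\geq5$.

The representations $\rho_M$ and $\rho_N$ are irreducible. Indeed, a proper
invariant subspace of dimension $j>0$ forces $j(n-j)\leq n$, so $j=1$ or
$j=n-1$. The Lie algebra of $L$ would then have codimension one in $\fro(n-1)$.
This is impossible, because a subalgebra of codimension one in a compact Lie
algebra is an ideal, and $\fro(n-1)$ is semisimple.

\begin{claim}
The representations $\rho_M$ and $\rho_N$ are equivalent.
\end{claim}

\begin{proof}
If not, then $\cH^M_x\perp\cH^N_x$ by Schur's lemma. So $\cH^N_x\subset\cV^M_x$
and $\cH^M_x\subset\cV^N_x$. Let $A,B\in\fro(n)$ be such that $A^M_x\in\cH^N_x$
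and $B^N_x\in\cH^M_x$. The vector $\nabla_{B^N}A^M=\nabla_{A^M}B^N$ lies in both
$\cH^M_x$ and $\cH^N_x$, so it vanishes. Since $B^N_x$ is an arbitrary vector of
$\cH^M_x$, Equation \eqref{eq:nabla} gives $R_MA=0$. Thus the kernel of $R_M$
has dimension at least $n$. By \eqref{eq:rich} for $M$, the trace of $\Ric$ on
$\cH^M_x$ is
\[
 \tfrac12n(n-1)-\tr\bigl((R_M-I)^2\bigr)\leq\tfrac12n(n-3).
\]
By \eqref{eq:ricv} for $N$, the same trace is at least $\frac12n(n-2)$. This is
a contradiction.
\end{proof}

Choose $u\in\Or(n)$ with $u\rho_Nu^{-1}=\rho_M$. Conjugation by $u$ induces a
diffeomorphism
\[
 M=\SO(n)/\rho_N(L)\longrightarrow\SO(n)/\rho_M(L)=N,
\]
which pulls back the metric of $N$ to an invariant metric on $M$. The isotropy
representation of $M$ is $\rho_M$, which is irreducible, so this metric is a
constant multiple of the given one. The constant is $1$, because
$\vol(M)=\vol(X)/\nu=\vol(N)$.

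\subsection*{Case 2 ($k\leq n-1$ at every point)}
Let $X_0\subset X$ be the nonempty $K$-invariant set where $k=n-1$, that is,
where the orbits have codimension one. Put $M_0=\pi_M(X_0)$ and
$N_0=\pi_N(X_0)$. If $x\notin X_0$, then $k=0$ and
$\rho_M(L)=\rho_N(L)=\SO(n)$, so $\pi_M(x)$ is an isolated fixed point of the
action of $\SO(n)$ on $M$. Hence $M\setminus M_0$ is finite, and likewise
$N\setminus N_0$. As $n\geq2$, the metric completions of $M_0$ and $N_0$ are $M$
and $N$. It is therefore enough to find an isometry $M_0\to N_0$: it extends to
a distance-preserving bijection $M\to N$, which is smooth by \cite{MS}.

Let $\gamma:\bbR\to X$ be a unit speed geodesic that starts at a point of $X_0$,
normal to the orbit. It meets every orbit, because a shortest path from
$K\gamma(0)$ to another orbit is a $K$-translate of a segment of $\gamma$. It
stays normal to the orbits, because $\langle\dot\gamma,Y\rangle$ is constant for
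every Killing field $Y$. So $\gamma$ is a horizontal geodesic for both bundles,
and $\theta_M(\dot\gamma)$ and $\theta_N(\dot\gamma)$ are constant unit vectors.
By Lemma \ref{lem:theta}, after replacing $\gamma$ by a $K$-translate we may
assume that
\[
 \theta_M(\dot\gamma)=\theta_N(\dot\gamma)=e\in S^{n-1}.
\]

Let $L^0$ be the identity component of the stabilizer of $\gamma(0)$. It acts
trivially on the normal line of the orbit, so it fixes $\gamma$ pointwise. The
groups $\rho_M(L^0)$ and $\rho_N(L^0)$ thus fix $e$, and they have codimension
$n-1$, so both equal the stabilizer of $e$ in $\SO(n)$. Hence the formulas
\[
 p_M(be,t)=\pi_M\bigl((1,b)\gamma(t)\bigr),\qquad
 p_N(ae,t)=\pi_N\bigl((a,1)\gamma(t)\bigr)
\]
define smooth $\SO(n)$-equivariant maps from $S^{n-1}\times\bbR$ onto $M$ and
$N$.

\begin{claim}
The maps $p_M$ and $p_N$ pull back the metrics of $M$ and $N$ to the same
tensor.
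\end{claim}

\begin{proof}
Since $\gamma$ is normal to the orbits, equivariance shows that the pullback by
$p_M$ is $dt^2+r(t)^2g_{S^{n-1}}$ for some function $r$. We have
$\sum_i|E_ie|^2=n-1$, so, evaluating the fields at $\gamma(t)$,
\[
 (n-1)\,r(t)^2=\sum_i|\theta_M(E_i^N)|^2=d-\sum_{i,j}\langle E_i^N,E_j^M\rangle^2.
\]
The right side is symmetric in $M$ and $N$.
\end{proof}

The same formula shows that $r(t)\neq0$ exactly when $\gamma(t)\in X_0$. Let
$\Omega\subset S^{n-1}\times\bbR$ be the open set where $r\neq0$. Then $p_M$ and
$p_N$ are local isometries from $\Omega$ onto $M_0$ and $N_0$.

\begin{claim}
The maps $p_M|_\Omega$ and $p_N|_\Omega$ have the same fibers.
\end{claim}

\begin{proof}
By equivariance and symmetry, it suffices to show that $p_M(be,t)=p_M(e,s)$
implies $p_N(be,t)=p_N(e,s)$. The first equation means that
$(a,b)\gamma(t)=\gamma(s)$ for some $a\in\SO(n)$. This orbit has codimension
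one, so $(a,b)_*\dot\gamma(t)=\varepsilon\dot\gamma(s)$ with $\varepsilon=\pm1$.
Applying $\theta_M$ and $\theta_N$, we get $ae=\varepsilon e=be$ from Lemma
\ref{lem:theta}. Therefore
\[
 p_N(be,t)=p_N(ae,t)=\pi_N\bigl((a,b)\gamma(t)\bigr)=\pi_N(\gamma(s))=p_N(e,s).
 \qedhere
\]
\end{proof}

So $p_N\circ p_M^{-1}$ is a well-defined bijective local isometry $M_0\to N_0$.
This completes the proof of Theorem \ref{thm:generic}.\qed

\section{Proof for manifolds of constant curvature $1$}\label{sec:const}

Each of the conditions (1) and (2) of Theorem \ref{thm:main} implies that the
frame bundles are isometric. For (1) this was noted in Section \ref{sec:prelim}.
For (2) it follows from Example \ref{ex:sphere}, because automorphisms of
$\Spin(8)$ are isometries. By Theorem \ref{thm:generic}, it remains to prove the
converse when one of the two manifolds, say $M$, has constant curvature $1$.

In that case $X=\SO(M)\cong\SO(N)$ is locally isometric to $\SO(n+1)$, so it is
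Einstein with constant $\frac{n-1}2$. Equation \eqref{eq:rich} for $N$ then
gives $R_N=I$. Hence $M=\Gamma_M\backslash S^n$ and $N=\Gamma_N\backslash S^n$
for finite subgroups $\Gamma_M,\Gamma_N\subset\SO(n+1)$. Let
$\widetilde\Gamma_M$ and $\widetilde\Gamma_N$ be their preimages in
$G=\Spin(n+1)$, so that
\[
 \SO(M)=\widetilde\Gamma_M\backslash G,\qquad
 \SO(N)=\widetilde\Gamma_N\backslash G.
\]
An isometry between these lifts to an isometry $f$ of $G$, and there is a
bijection $h\mapsto h'$ from $\widetilde\Gamma_M$ to $\widetilde\Gamma_N$ with
$f(hx)=h'f(x)$ for all $x\in G$. The Lie algebra $\fro(n+1)$ is simple, so by
(a) there are two possibilities.
\begin{itemize}
\item If $f(x)=a\,\phi(x)$, then $h'=a\,\phi(h)\,a^{-1}$.
\item If $f(x)=a\,\phi(x)^{-1}$, then $h'f(x)=f(x)\phi(h)^{-1}$. Choosing $x$
with $f(x)=1$ gives $h'=\phi(h)^{-1}$, so
$\widetilde\Gamma_N=\phi(\widetilde\Gamma_M)$.
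\end{itemize}
In both cases an automorphism of $G$ carries $\widetilde\Gamma_M$ onto
$\widetilde\Gamma_N$. For $n=7$ this is condition (2). For $n\neq7$, by (b) the
automorphism covers conjugation by some $u\in\Or(n+1)$. Then
$u\Gamma_Mu^{-1}=\Gamma_N$, and $u$ induces an isometry $M\to N$. This proves
Theorem \ref{thm:main}.\qed

\end{document}
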